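\documentclass[prb,aps,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\poly}{poly}

\begin{document}

\title{Polynomial-Size Recurrent Neural Network Quantum States for Laughlin and Moore--Read States of Lattice Bosons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Recurrent neural network (RNN) wave functions are normalized and can be sampled directly, which makes them attractive for lattice bosons in a magnetic field. In simulations of the interacting Hofstadter model, however, they lose accuracy in the topologically ordered regime as the lattice grows. It has been unclear whether they can represent such states efficiently at all. We prove that they can, provided that the recurrent cell may be applied polynomially many times per site. On an $L\times L$ lattice, an RNN of size polynomial in $L$ and $1/\epsilon$ reaches fidelity $1-\epsilon$ with the bosonic Laughlin states at $\nu=1/2$ and $\nu=1/4$, and with the non-Abelian Moore--Read state at $\nu=1$, including its doubly occupied sites. The weights are computed in randomized polynomial time, without training. The result follows from a new Poincar\'e-type inequality for Gutzwiller-projected fermionic Gaussian states. To our knowledge, it also gives the first provably efficient classical sampler for the Moore--Read and $\nu=1/4$ states. For the Hofstadter--Bose--Hubbard model on a torus at $\nu=1/2$ and small flux $\alpha$, the networks reach a relative energy error $O(\alpha^3)$ uniformly in $L$.
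\end{abstract}

\maketitle

\section{Introduction}

Fractional quantum Hall (FQH) liquids are the standard examples of chiral topological order. The Laughlin states~\cite{Laughlin} carry Abelian anyons, while the Moore--Read Pfaffian state~\cite{MooreRead} carries non-Abelian ones. Bosons in an optical lattice with a synthetic magnetic field are expected to realize both~\cite{Sorensen,Palm}, and a small Laughlin state has been prepared in this way~\cite{Leonard}. Rydberg dressing adds long-range interactions, which may favor liquids of clustered particles~\cite{Grusdt}.

Such systems are hard to simulate, and neural quantum states (NQS)~\cite{Carleo} are a natural candidate for the task. Autoregressive NQS, such as recurrent neural networks (RNNs)~\cite{Hibat}, have the advantage of producing independent samples directly. D\"oschl, Palm, Lange, Grusdt and Bohrdt~\cite{Doschl} applied an RNN to the interacting Hofstadter model. Near the Laughlin and Pfaffian fillings they obtained ground-state overlaps of at least $80\%$ on $6\times6$ sites. On $12\times12$ sites the topological regime was no longer captured properly. With Rydberg-dressed interactions they found Wigner and bubble crystals but no cluster liquid, and they listed the difficulty of representing such a liquid as one possible reason. A fidelity test on $6\times 6$ sites pointed to the optimization as the bottleneck at that size. How the required network grows with the lattice remained open.

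Existing theory does not answer this question. Unnormalized Laughlin amplitudes have compact neural representations~\cite{Glasser,Kaubruegger}, and networks now give accurate numerical results for finite Abelian and non-Abelian systems~\cite{Ma}. An autoregressive network must do more than evaluate amplitudes. It has to output conditional probabilities, which are ratios of partition functions of a two-dimensional Coulomb plasma. Efficient constructions are known for matrix product states~\cite{Wu}, for states whose conditional correlations are short-ranged~\cite{Yang}, and for certain stabilizer states~\cite{Qian}. Lower bounds on the memory are known as well~\cite{Lu,Qian}.

The closest algorithmic results are the recent approximation schemes for common bases of two matroids~\cite{OpenAI,ChenLiu}, which extend to pointwise products of two suitable probability measures~\cite{ChenLiu}. The $\nu=1/2$ Laughlin distribution is a product of two determinantal measures, and we claim no novelty for sampling it. The $\nu=1/4$ distribution is a product of four such measures, and the Moore--Read distribution contains a Pfaffian. To our knowledge neither is covered by those works.

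Here we show that all three states have RNN representations of polynomial size, and that the weights can be computed efficiently. We assume no spectral gap, no screening and no decay of correlations. The main new tool is an inequality that holds for every Gutzwiller-projected Gaussian state, with or without pairing.

Section~\ref{sec:nqs} defines the network and states the general theorem. Section~\ref{sec:app} applies it to FQH states and to the Hofstadter model. The proofs are in Appendices~\ref{app:transport}--\ref{app:energy}. All results are analytical.

\section{Neural network quantum states}\label{sec:nqs}

\subsection{RNN wave function}

We order the $M$ lattice sites along any path, for example a snake, and let $n_k\in\{0,\dots,q-1\}$ be the occupation of site $k$. The ansatz is $\psi_\lambda(n)=e^{i\phi_\lambda(n)}\sqrt{P_\lambda(n)}$, with the output layers of Ref.~\cite{Hibat},
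\begin{equation}
P_\lambda(n)=\prod_{k}\mathrm{softmax}(\mathsf U_1h_k+\mathsf b_1)_{n_k},\qquad
\phi_\lambda(n)=\pi\sum_k\mathrm{softsign}(\mathsf U_2h_k+\mathsf b_2)_{n_k}.
\label{eq:out}
\end{equation}
The hidden state $h_k\in\mathbb R^{d_h}$ is updated by a plain cell that is applied $n_{\rm rep}$ times,
\begin{equation}
h_k=F_{n_{k-1}}^{\,n_{\rm rep}}(h_{k-1}),\qquad F_s(h)=\tanh(\mathsf Wh+\mathsf Ve_s+\mathsf b).
\label{eq:cell}
\end{equation}
Here $e_s$ is a one-hot vector, $n_0=0$, and $h_0$ is a parameter. All sites and all repetitions share the same weights. A fixed particle number is imposed as in Ref.~\cite{Doschl}, by deleting forbidden values from each conditional distribution and renormalizing.

Compared with Ref.~\cite{Doschl}, we need neither a gate nor two-dimensional connections, but we allow $n_{\rm rep}>1$.

\subsection{Boson occupancy and projected Gaussian states}

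We attach $q$ fermionic modes $c_{k,0},\dots,c_{k,q-1}$ to each site. The boson occupation $n_k=s$ is represented by a single fermion in mode $(k,s)$. A Fock configuration $x$ is called \emph{physical} if it has exactly one fermion on every site, and we then identify it with $n$. A site with zero or two fermions is a \emph{defect}.

Let $|G\rangle$ be a pure Gaussian state, that is, the vacuum of some set of Bogoliubov modes. Slater determinants, BCS states and their tensor products are examples. Put $w(x)=|\langle x|G\rangle|^2$. We call $\Psi\neq0$ a \emph{projected Gaussian state} if $|\Psi(n)|^2=w(n)$ for all physical $n$. Its phases are unrestricted. Its Born distribution is $P(n)=w(n)/Z$, with $Z=\sum_nw(n)$.

Let $\Omega$ be the set of configurations of nonzero weight that either are physical, or have exactly two defects and one fermion on every other site. The \emph{defect ratio} is
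\begin{equation}
\frac1Z\sum_{x\in\Omega}w(x).
\end{equation}
It is the analogue of the ratio of near-perfect to perfect matchings in the work of Jerrum and Sinclair~\cite{JS}. It can be small even when the Gutzwiller projection retains only an exponentially small part of $|G\rangle$.

\subsection{Representation theorem}

We write $\TV$ for the total variation distance.

\begin{theorem}\label{thm:general}
Fix $q\ge2$. Let $\Psi$ be a projected Gaussian state on $M$ sites with defect ratio at most $R$. Suppose that $w(x)$ and $\Psi(n)$ can be evaluated to $b$ significant bits in time $\poly(M,B,b)$ from a description of $B$ bits. Then for every $\epsilon\in(0,1)$ there is an RNN \eqref{eq:out}--\eqref{eq:cell} with
\begin{equation}
|\langle\Psi|\psi_\lambda\rangle|^2\ge(1-\epsilon)\langle\Psi|\Psi\rangle
\label{eq:fid}
\end{equation}
for which $d_h$, $n_{\rm rep}$ and the number of bits per weight are $\poly(M,B,R,1/\epsilon)$.

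Given one configuration drawn from a distribution within total variation distance $\epsilon/(80M)$ of $P$, a randomized algorithm outputs such weights with probability at least $0.9$, in time $\poly(M,B,R,1/\epsilon)$.
\end{theorem}

The hidden state stores the occupations read so far, together with typical completions of them. The cell runs a Markov chain on the unread sites, with its random bits frozen into the weights, and so estimates the next conditional probability.

The difficulty is to show that this chain equilibrates. Two facts make this possible. First, \emph{every} product state of the $q$-level sites is a Slater determinant of the fermions, so Wick's theorem takes the same simple form in every basis of product vectors. Second, any two normalized states have identical Born probabilities in a suitable basis of product vectors. That basis appears only in the proof, and the network never has to find it.

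\section{Application: Hofstadter model}\label{sec:app}

\subsection{Quantum Hall states on the lattice}

Let $z_1,\dots,z_M\in\mathbb Z+i\mathbb Z$ be the sites of an $L\times L$ lattice, occupied by $N$ bosons. Let $g_i\neq0$ be arbitrary one-body factors. At flux $\alpha$ per plaquette, the lowest Landau level corresponds to $g_i=e^{-\pi\alpha|z_i|^2/2}$. We write $S(n)$ for the set of singly occupied sites and $d(n)$ for the number of doubly occupied sites. We consider three families.

(I) \emph{Squared determinants}, with $n_i\le1$. For an $M\times N$ matrix $A$ of rank $N$,
\begin{equation}
\Psi_A(n)=\prod_ig_i^{n_i}\,\big(\det A_{S(n)}\big)^2,
\end{equation}
where $A_S$ consists of the rows in $S$. The choice $A_{im}=z_i^{m-1}$ gives the $\nu=1/2$ Laughlin state.

(II) \emph{The $\nu=1/4$ Laughlin state}, with $n_i\le1$:
\begin{equation}
\Psi_{1/4}(n)=\prod_ig_i^{n_i}\prod_{i<j}(z_i-z_j)^{4n_in_j}.
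\end{equation}

(III) \emph{Paired states}, with $n_i\le2$ and $N$ even. For an antisymmetric $M\times M$ matrix $K$,
\begin{equation}
\Psi_K(n)=J(n)\Pf K_{S(n)},\qquad
J(n)=2^{-d(n)/2}\prod_ig_i^{n_i}\prod_{i<j}(z_i-z_j)^{n_in_j},
\label{eq:paired}
\end{equation}
where $K_S$ is a principal submatrix and the empty Pfaffian equals one. We put $\kappa=\max(1,\max_{ij}|K_{ij}|)$, and $\kappa=1$ for the other two families.

The choice $K_{ij}=1/(z_i-z_j)$, for which $\kappa=1$, gives the bosonic Moore--Read state
$\Pf\big(\frac1{x_a-x_b}\big)\prod_{a<b}(x_a-x_b)\prod_ag(x_a)$
in the occupation basis. Indeed, when two coordinates meet, the pole of the Pfaffian cancels one Jastrow factor and leaves the Pfaffian of the remaining coordinates. Triple occupancy has zero amplitude, and $2^{-d/2}$ is the Fock normalization.

We assume that $|\ln|g_i||\le B$ and that $A$ has complex rational entries of at most $B$ bits. We also assume that the $g_i$ and the principal Pfaffians of $K$ can be evaluated to $b$ significant bits in time $\poly(L,B,b)$. For the Laughlin and Moore--Read states above this holds with $B=\poly(L)$.

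\begin{theorem}\label{thm:fqh}
Let $\Psi\neq0$ belong to family (I), (II) or (III), with any particle number and any one-body factors. There is an RNN satisfying Eq.~\eqref{eq:fid} for which $d_h$, $n_{\rm rep}$ and the number of bits per weight are $\poly(L,B,\kappa,1/\epsilon)$. A randomized classical algorithm finds such weights with probability at least $0.9$, in time polynomial in the same quantities.
\end{theorem}

To deduce this from Theorem~\ref{thm:general}, Appendix~\ref{app:fqh} bounds the defect ratios by
\begin{equation}
R_{\rm I}=1+MN,\qquad R_{\rm II}=1+8M^5(2N)^8,\qquad R_{\rm III}=1+8M^5N^8\kappa^4,
\label{eq:R}
\end{equation}
and shows how to generate the one sample that is needed. The higher local occupation is useful here: the weight of a defect configuration is bounded by moving two bosons onto the same site.

\subsection{Hubbard interaction}

Kapit and Mueller~\cite{Kapit} added Gaussian-decaying hoppings to the Hofstadter model so that, on the infinite lattice, its lowest band is spanned by lowest-Landau-level functions. The $\nu=1/2$ Laughlin state is then an exact ground state for on-site two-body repulsion, and the Moore--Read state for on-site three-body repulsion. Theorem~\ref{thm:fqh} covers the restrictions of these ground states to any $L\times L$ box.

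For the nearest-neighbor model
\begin{equation}
\hat H=-t\sum_{x,y}\big(\hat a^\dagger_{x+1,y}\hat a_{x,y}+e^{2\pi i\alpha x}\hat a^\dagger_{x,y+1}\hat a_{x,y}+{\rm h.c.}\big)+\frac U2\sum_i\hat n_i(\hat n_i-1)
\label{eq:HBH}
\end{equation}
the exact ground state is not known. We can still compare with its energy $E_0$.

\begin{corollary}\label{cor:energy}
Consider Eq.~\eqref{eq:HBH} on an $L\times L$ torus with $\alpha L^2=2N$, $t>0$ and $U\ge0$. For sufficiently small $\alpha$ there is an RNN of size $\poly(L,1/\epsilon)$ with no double occupancy and
\begin{equation}
\frac{\langle\psi_\lambda|\hat H|\psi_\lambda\rangle-E_0}{|E_0|}\le\frac{\pi^3\alpha^3}{96}+O(\alpha^4)+O(\sqrt\epsilon).
\end{equation}
The implied constants do not depend on $L$ or $U$.
\end{corollary}

The proof is in Appendix~\ref{app:energy}.

\subsection{Long-range interactions and cluster liquids}

Interactions of longer range bring further liquids into competition with the crystals~\cite{Grusdt}. At low filling a natural candidate is the $\nu=1/4$ state (II). At $\nu=1$ the standard trial states for a liquid of two-particle clusters are the paired states (III). The kernel $K$ is arbitrary, so this family contains both the non-Abelian weak-pairing states and the Abelian strong-pairing states~\cite{ReadGreen}. At $K=0$ it describes a Laughlin liquid of on-site pairs. Since no gap is assumed, the bound also holds across the transition between the two regimes.

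Non-Abelian quasiholes are covered too. Place $2h$ of them at plaquette centers, and split them into the zeros of two monic polynomials $p_1,p_2$ of degree $h$. The corresponding Pfaffian state~\cite{NayakWilczek} has the form \eqref{eq:paired}, with
\begin{equation}
K_{ij}=\frac{p_1(z_i)p_2(z_j)+p_1(z_j)p_2(z_i)}{2r_ir_j(z_i-z_j)},\qquad r_i^2=p_1(z_i)p_2(z_i),\qquad g_i\to r_ig_i .
\end{equation}
Every distance between a site and a quasihole lies between $1/\sqrt2$ and $\sqrt2L$, so $\kappa\le(2L)^h$. The network therefore has polynomial size for any fixed number of quasiholes.

\subsection{Comparison}

The evidence in Ref.~\cite{Doschl} that an RNN can capture these states came from $6\times6$ sites with three or four particles. Theorem~\ref{thm:fqh} holds for every lattice size and particle number, with a global fidelity arbitrarily close to one. The Moore--Read network uses the same local dimension $q=3$ as that benchmark. Thus the autoregressive normalization is no obstacle to representing Laughlin or Pfaffian order efficiently.

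Our result has three limits.

(i) The cell is applied many times per site. We do not show that $n_{\rm rep}=1$ suffices.

(ii) The polynomial degrees are large. The construction is not a practical replacement for variational training, and it does not show that gradient descent finds good weights.

(iii) The fidelity statements concern the model wave functions. For Eq.~\eqref{eq:HBH} we prove only an energy bound at small flux, and we do not decide whether the Rydberg-dressed model has a cluster liquid phase.

\section{Conclusion and outlook}

We have shown that RNN wave functions of polynomial size represent the bosonic Laughlin states at $\nu=1/2$ and $1/4$, the Moore--Read state and its quasihole states. The weights can be computed in polynomial time, so running the network gives an efficient classical sampler for each of these states. For a general projected Gaussian state, it suffices to bound a single number, the defect ratio.

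Theorem~\ref{thm:general} can be applied to projected BCS wave functions of spin liquids whenever that number can be controlled. Our proof does not cover the fermionic $\nu=1/3$ state or Read--Rezayi states with larger clusters. It also remains open how far $n_{\rm rep}$ can be reduced, and whether a few repetitions per site already help in variational calculations.

\appendix

\section{An inequality for projected Gaussian states}\label{app:transport}

A \emph{prefix} $p=(n_1,\dots,n_{k-1})$ fixes the first $k-1$ sites to physical values. Let $\Omega_p\subset\Omega$ be the set of configurations that agree with it. Let $W_p$ be the total weight of $\Omega_p$ and $Z_p$ the weight of its physical part. We consider only prefixes with $Z_p>0$, and write $P_p$ for $P$ conditioned on $p$.

Two configurations are \emph{adjacent} if they differ in exactly two modes. For a function $f$ on $\Omega_p$ with values in a Euclidean space, put
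\begin{equation}
\mathcal D_p(f)=\sum_{\{x,x'\}\subset\Omega_p\ {\rm adjacent}}\min\{w(x),w(x')\}\,\|f(x)-f(x')\|^2 .
\end{equation}
Let $ps$ be the prefix $p$ followed by $n_k=s$, and let $\bar f_s$ be the mean of $f$ under $P_{ps}$. The variance of this conditional mean is
\begin{equation}
V_p(f)=\frac1{Z_p^2}\sum_{s<s'}Z_{ps}Z_{ps'}\|\bar f_s-\bar f_{s'}\|^2 ,
\label{eq:V}
\end{equation}
where terms with $Z_{ps}Z_{ps'}=0$ are omitted.

The strategy of comparing conditional means through defect configurations follows Refs.~\cite{JS,OpenAI}. Our way of making the comparison is different. It uses the following lemma, which goes back to the local discrimination argument of Walgate \emph{et al.}~\cite{Walgate}. Gupta, He and O'Donnell~\cite{GHO} used such bases for state certification, and Step~3 below adapts their argument.

\begin{lemma}\label{lem:basis}
For any two unit vectors $v,v'\in(\mathbb C^q)^{\otimes l}$ there is an orthonormal basis of product vectors $\beta$ with $|\langle\beta|v\rangle|=|\langle\beta|v'\rangle|$ for all $\beta$.
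\end{lemma}

\begin{proof}
We show that every traceless Hermitian operator $X$ has zero diagonal in some orthonormal basis of product vectors, and then take $X=|v\rangle\langle v|-|v'\rangle\langle v'|$. The case $l=0$ is trivial. For $l\geq1$, trace out all factors but the first. The result is traceless, so it has zero diagonal in the discrete Fourier transform $\{b\}$ of its eigenbasis. Hence each $\langle b|X|b\rangle$ is a traceless Hermitian operator on the other $l-1$ factors. Apply the induction hypothesis separately for each $b$.
\end{proof}

\begin{lemma}\label{lem:transport}
For every Gaussian state, every prefix $p$ of length less than $M$, and every $f$,
\begin{equation}
Z_p^2\,V_p(f)\le2q\,W_p\,\mathcal D_p(f).
\end{equation}
\end{lemma}

\begin{proof}
Both sides are sums over the components of $f$, so we may take $f$ real. Fix $s<s'$ with $Z_{ps}Z_{ps'}>0$, and let
\[
|\Phi\rangle=\sum_{x\in\Omega_p}f(x)\langle x|G\rangle\,|x\rangle .
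\]

\emph{Step 1: Wick's identity.} Consider $\Lambda=\sum_\mu(c_\mu\otimes c_\mu^\dagger+c_\mu^\dagger\otimes c_\mu)$ on two copies of Fock space. In terms of Majorana operators it equals $\frac12\sum_a\gamma_a\otimes\gamma_a$, so it has the same form for every choice of Bogoliubov modes. Choosing the modes that annihilate $|G\rangle$ gives the known identity~\cite{Bravyi}
\begin{equation}
\Lambda\,|G\rangle\otimes|G\rangle=0 .
\label{eq:wick}
\end{equation}
We will use the following observation twice. If a mode $\mu$ has the same definite occupation in $\chi$ and $\chi'$, then its term in $(\langle\chi|\otimes\langle\chi'|)\Lambda$ vanishes.

Call the modes $(k,s)$, $(k,s')$ and all modes on sites $j>k$ \emph{active}. Let $\mathcal F$ be the subspace in which the first $k-1$ sites agree with $p$ and the inactive modes of site $k$ are empty. For $\chi\in\mathcal F$ and any state $\Xi$, define the vector
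\[
u(\chi,\Xi)=(u^-_\mu,u^+_\mu)_{\mu\ {\rm active}},\qquad u^-_\mu=\langle\chi|c_\mu|\Xi\rangle,\quad u^+_\mu=\langle\chi|c^\dagger_\mu|\Xi\rangle .
\]
The bilinear form $[u,v]=\sum_\mu(u^-_\mu v^+_\mu+u^+_\mu v^-_\mu)$ obeys $|[u,v]|\le\|u\|\|v\|$. By Eq.~\eqref{eq:wick} and the observation, it vanishes identically on
$\mathcal L={\rm span}\{u(\chi,G):\chi\in\mathcal F\}$. Therefore
\begin{equation}
|[u,v]|\le\dist(u,\mathcal L)\,\|v\|\qquad\text{for all $u$ and all } v\in\mathcal L .
\label{eq:iso}
\end{equation}

\emph{Step 2: product vectors.} Let $\mathcal H\subset\mathcal F$ be the subspace in which site $k$ is empty and every later site holds one fermion. A fixed order of the creation operators identifies $\mathcal H$ with $(\mathbb C^q)^{\otimes(M-k)}$. Let $G_s$ and $\Phi_s$ be the projections of $c_{k,s}|G\rangle$ and $c_{k,s}|\Phi\rangle$ onto $\mathcal H$, and likewise for $s'$. Then
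\[
\|G_s\|^2=Z_{ps},\qquad\langle G_s|\Phi_s\rangle=Z_{ps}\bar f_s .
\]
For $\beta\in\mathcal H$ put $|\tilde\beta\rangle=c^\dagger_{k,s}c^\dagger_{k,s'}|\beta\rangle\in\mathcal F$.

Suppose that $\beta$ is a product vector. The part of $\Lambda$ belonging to a site $j>k$ is invariant under unitary rotations of the $q$ modes of that site. After a suitable rotation, $\beta$ and $\tilde\beta$ have the same definite occupations there. By the observation, only site $k$ contributes to the following form, which gives
\begin{equation}
[u(\beta,\Phi),u(\tilde\beta,G)]
=\langle\beta|\Phi_s\rangle\langle\beta|G_{s'}\rangle-\langle\beta|\Phi_{s'}\rangle\langle\beta|G_s\rangle=:\Delta_\beta .
\label{eq:delta}
\end{equation}

\emph{Step 3: choice of basis.} By Lemma~\ref{lem:basis}, $\mathcal H$ has an orthonormal basis of product vectors with
\[
\langle\beta|G_s\rangle=\sqrt{Z_{ps}}\,r_\beta e^{i\theta_\beta},\qquad
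\langle\beta|G_{s'}\rangle=\sqrt{Z_{ps'}}\,r_\beta e^{i\theta'_\beta},\qquad r_\beta\geq0 .
\]
Expanding $\bar f_s$ and $\bar f_{s'}$ in this basis gives
\[
\sqrt{Z_{ps}Z_{ps'}}\,(\bar f_s-\bar f_{s'})=\sum_\beta e^{-i(\theta_\beta+\theta'_\beta)}\Delta_\beta .
\]
Equations~\eqref{eq:iso} and \eqref{eq:delta} and the Cauchy--Schwarz inequality now yield
\begin{equation}
Z_{ps}Z_{ps'}|\bar f_s-\bar f_{s'}|^2\le E_{ss'}C_{ss'},\qquad
E_{ss'}=\sum_\beta\dist\big(u(\beta,\Phi),\mathcal L\big)^2,\qquad
C_{ss'}=\sum_\beta\|u(\tilde\beta,G)\|^2 .
\label{eq:EC}
\end{equation}

\emph{Step 4: return to the occupation basis.} Both $E_{ss'}$ and $C_{ss'}$ are squared Hilbert--Schmidt norms of antilinear maps on $\mathcal H$. They do not depend on the orthonormal basis, so we evaluate them with Fock configurations $y\in\mathcal H$. Call $x$ a \emph{neighbor} of $y$ if it arises from $y$ by flipping one active mode. The nonzero entries of $u(y,\Xi)$ are $\pm\langle x|\Xi\rangle$, where $x$ runs over the neighbors and the signs do not depend on $\Xi$. Every neighbor of $y$ or $\tilde y$ with nonzero weight lies in $\Omega_p$.

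Let $x_y$ be a neighbor of $y$ of largest weight. If that weight is zero, $y$ contributes nothing to $E_{ss'}$. Otherwise, since $f(x_y)\,u(y,G)\in\mathcal L$,
\[
\dist\big(u(y,\Phi),\mathcal L\big)^2\le\sum_{x\ {\rm neighbor\ of}\ y}w(x)\,|f(x)-f(x_y)|^2 .
\]
Here $w(x)=\min\{w(x),w(x_y)\}$. An adjacent pair has at most two common neighbors $y$, so $E_{ss'}\le2\mathcal D_p(f)$.

Next, $C_{ss'}$ is the total weight of the neighbors of all $\tilde y$, counted with multiplicity. In $\sum_{s<s'}C_{ss'}$ a physical configuration occurs at most $q-1$ times. A two-defect configuration occurs only if site $k$ is doubly occupied, and this fixes $s$ and $s'$. It then occurs at most $q$ times if the other defect is empty, and at most twice if that defect is doubly occupied. Hence $\sum_{s<s'}C_{ss'}\le qW_p$. Summing Eq.~\eqref{eq:EC} and using Eq.~\eqref{eq:V} proves the lemma.
\end{proof}

The ratio $W_p/Z_p$ can be large for rare prefixes. The next lemma needs no bound on it for the extensions of $p$.

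\begin{lemma}\label{lem:weak}
If $\|f\|\le1$ on physical configurations, then $Z_p\Var_{P_p}(f)\le M\sqrt{2q\,W_p\,\mathcal D_p(f)}$.
\end{lemma}

\begin{proof}
By the law of total variance, $Z_p\Var_{P_p}(f)=\sum_{p'}Z_{p'}V_{p'}(f)$, where $p'$ runs over $p$ and its extensions of length less than $M$. Since $V_{p'}\le1$, Lemma~\ref{lem:transport} gives
\[
Z_{p'}V_{p'}\le Z_{p'}\sqrt{V_{p'}}\le\sqrt{2qW_{p'}\mathcal D_{p'}(f)} .
\]
For a fixed length, the sets $\Omega_{p'}$ are disjoint subsets of $\Omega_p$. By the Cauchy--Schwarz inequality, each length therefore contributes at most $\sqrt{2qW_p\mathcal D_p(f)}$. There are at most $M$ lengths.
\end{proof}

\section{Resampling the unread sites}\label{app:sampler}

\begin{lemma}\label{lem:refresh}
Under the hypotheses of Theorem~\ref{thm:general}, for every $\eta\in(0,1)$ there is a randomized routine \textsc{Refresh} with running time $\poly(M,B,R,1/\eta)$ and the following properties. Its input is an index $k$ and a physical configuration $X$ of nonzero weight. Its output is a physical configuration of nonzero weight with the same prefix $p=(X_1,\dots,X_{k-1})$. For every $k$,
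\begin{equation}
\mathbb E_{X\sim P}\,\TV\big(\text{law of }\textsc{Refresh}(k,X),\,P_p\big)\le3\eta .
\end{equation}
\end{lemma}

\begin{proof}
Put $R_p=W_p/Z_p$. Averaging over the prefix of $X\sim P$ gives $\mathbb E\,R_p=\sum_pW_p/Z\le R$.

\emph{The chain.} We use a Metropolis chain $Q$ of worm type~\cite{JS,Worm} on $\Omega_p$. It picks two modes independently and uniformly. If they are distinct and flipping both leads from $x$ to some $x'\in\Omega_p$, it accepts the move with probability $\min\{1,w(x')/w(x)\}$. Let $\hat Q$ be this chain observed only at its visits to physical configurations. It is reversible with respect to $P_p$. We denote its Dirichlet form by
\[
\mathcal E(f,f')=\tfrac12\sum_{n,n'}P_p(n)\hat Q(n,n')\,\big(f(n)-f(n')\big)\cdot\big(f'(n)-f'(n')\big).
\]

Extend a function $f$ on physical configurations to $\Omega_p$ by its expected value at the first physical configuration visited. Set it to zero on components that contain no physical configuration. Then $(1-Q)f$ vanishes on two-defect configurations and equals $(1-\hat Q)f$ on physical ones. Evaluating $\sum_xw(x)\,f(x)\cdot[(1-Q)f](x)$ in two ways gives $2(qM)^{-2}\mathcal D_p(f)=Z_p\,\mathcal E(f,f)$. For $\|f\|\le1$, Lemma~\ref{lem:weak} thus becomes
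\begin{equation}
\Var_{P_p}(f)\le M^2\sqrt{q^3R_p\,\mathcal E(f,f)} .
\label{eq:weak}
\end{equation}

\emph{Loss of memory.} We combine Eq.~\eqref{eq:weak} with an entropy argument of the kind used in Refs.~\cite{BDKY,LMRRW}. Let $H_\tau=e^{\tau(\hat Q-1)}$ and $\varrho_\tau(n,n')=H_\tau(n,n')/P_p(n')$. Define the unit vectors $f_\tau(n)=\big(\sqrt{H_\tau(n,n')}\big)_{n'}$ and the mutual information
\[
I(\tau)=\sum_{n,n'}P_p(n)P_p(n')\,\varrho_\tau\ln\varrho_\tau .
\]
We have $I\ge0$ and $I(0)\le M\ln q$. The inequality $(a-b)\ln(a/b)\ge4(\sqrt a-\sqrt b)^2$ gives
\[
-I'(\tau)=\sum_{n'}P_p(n')\,\mathcal E\big(\varrho_\tau(\cdot,n'),\ln\varrho_\tau(\cdot,n')\big)\ge4\,\mathcal E(f_\tau,f_\tau).
\]
Each term is evaluated on the communicating class of $n'$, where $\varrho_\tau>0$ for $\tau>0$. It follows that for every $T>0$ some $\tau\le T$ has $\mathcal E(f_\tau,f_\tau)\le M\ln q/(4T)$.

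Let $\delta_p(\tau)=\sum_nP_p(n)\TV(H_\tau(n,\cdot),P_p)$, which is nonincreasing in $\tau$. By the Cauchy--Schwarz inequality, $\TV(H_\tau(n,\cdot),H_\tau(n',\cdot))\le\|f_\tau(n)-f_\tau(n')\|$. Averaging over independent $n,n'\sim P_p$ and using stationarity gives $\delta_p(\tau)^2\le2\Var_{P_p}(f_\tau)$. Together with Eq.~\eqref{eq:weak}, this shows
\begin{equation}
\delta_p(T)^4\le q^4M^5R_p/T .
\end{equation}
We choose $T=q^4M^5R/\eta^4$. Jensen's inequality then gives $\mathbb E\,\delta_p(T)\le\eta$.

\emph{Running time.} The routine starts at $X$ and performs a Poisson number of $\hat Q$ steps with mean $T$. By Kac's return-time formula, one such step takes on average at most $R_p$ Metropolis steps when started from $P_p$. Averaged over $X\sim P$, the total is at most $TR$. We abort and return $X$ after $TR/\eta$ Metropolis steps, which happens with probability at most $\eta$. Finally, polynomially many bits of precision for the acceptance probabilities and the Poisson variable change the output law by at most $\eta$.
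\end{proof}

\section{Construction of the network}\label{app:network}

This appendix proves Theorem~\ref{thm:general}.

\subsection{Conditional probabilities}

We first describe a machine that reads $n_1,n_2,\dots$ in order. It keeps a \emph{witness} $X$, a full configuration that agrees with the input read so far. The first witness is drawn from a distribution within distance $\delta_0=\epsilon/(80M)$ of $P$. For the existence statement we simply draw it from $P$. At site $k$ the machine does the following.
\begin{enumerate}
\item It sets $Y_0=X$ and $Y_j=\textsc{Refresh}(k,Y_{j-1})$ for $j=1,\dots,N_s$.
\item It outputs the conditional probabilities $(m_s+1)/(N_s+q)$, where $m_s$ counts the configurations among $Y_1,\dots,Y_{N_s}$ with value $s$ at site $k$.
\item It reads $n_k$ and takes the first of these configurations with that value as the new witness. If there is none, it \emph{fails} and outputs uniform distributions from then on.
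\end{enumerate}
Let the seed $\sigma$ consist of the first witness and of separate random bits for every call of \textsc{Refresh}. For fixed $\sigma$ the machine is deterministic and defines a normalized autoregressive distribution $P^\sigma$. Coupling the two distributions site by site gives
\begin{equation}
\TV(P,P^\sigma)\le\sum_{k=1}^M\mathbb E_{n\sim P}\,\TV\big(P(\cdot|n_{<k}),P^\sigma(\cdot|n_{<k})\big).
\label{eq:chain}
\end{equation}
Imposing the particle number cannot increase any term on the right, because it removes only values to which $P$ gives probability zero.

We average Eq.~\eqref{eq:chain} over $\sigma$, with the input $n\sim P$ independent of $\sigma$. Compare with an ideal machine that starts from an exact sample of $P$, draws the $Y_j$ independently from $P_p$, and draws a new exact witness instead of failing. Given the input read so far, the witness of the ideal machine has the exact conditional law. Thus every configuration that it would pass to \textsc{Refresh} has marginal law $P$, and Lemma~\ref{lem:refresh} applies to each call.

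In the ideal machine, the probability of finding no match at a given site is at most $q/N_s$, because $x(1-x)^{N_s}\le1/N_s$ on $[0,1]$. The two machines can therefore be coupled so that they disagree with probability at most $\delta_0+M(3N_s\eta+q/N_s)$. The expected error of each ideal estimate is at most $\frac12\sqrt{q/N_s}+q/N_s$. Hence
\begin{equation}
\mathbb E_\sigma\TV(P,P^\sigma)\le M\Big[\delta_0+M\Big(3N_s\eta+\frac q{N_s}\Big)+\frac12\sqrt{\frac q{N_s}}+\frac q{N_s}\Big].
\end{equation}
Take $N_s=\lceil CqM^2/\epsilon^2\rceil$ and $\eta=\epsilon/(CM^2N_s)$, with a large absolute constant $C$. The right side is then at most $\epsilon/40$. By Markov's inequality, $\TV(P,P^\sigma)\le\epsilon/4$ with probability at least $0.9$ over $\sigma$.

\subsection{Phases}

The machine outputs zero phase at all sites but the last. At the last site it knows $n_1,\dots,n_{M-1}$. For each value of $n_M$ with $\Psi(n)\ne0$, it computes an angle $\theta$ within $\delta$ of $\arg\Psi(n)$, with $|\theta|\le\pi-\delta/2$. It passes $\theta/(\pi-|\theta|)$ to the softsign layer, which returns the phase $\theta$. The resulting state $\psi$ satisfies
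\begin{equation}
\frac{{\rm Re}\langle\Psi|\psi\rangle}{\|\Psi\|}\ge\cos\delta\sum_n\sqrt{P(n)P^\sigma(n)}\ge\cos\delta\,\big[1-\TV(P,P^\sigma)\big].
\end{equation}
With $\delta^2=\epsilon/4$, the fidelity is at least $1-3\epsilon/4$.

\subsection{Weights}

The last step is the classical simulation of logic gates by neurons~\cite{McCulloch}. The state of the machine consists of the site index, the prefix, the $Y_j$, a failure flag, and the inputs of the two output layers in fixed-point notation. For fixed $\sigma$, the map from one state and one input symbol to the next state is computable in polynomial time. It is therefore computed by a layered circuit of NAND, copy and constant gates, which can be written down in polynomial time. The same circuit serves all sites, because the site index is part of the state.

Encode bits as $\pm1$. Replace a NAND gate by $\tanh[\zeta(1-x-x')]$, a copy by $\tanh(\zeta x)$ and a constant by $\tanh(\pm\zeta)$, with $\zeta\ge3$. If the inputs of a gate are within $1/4$ of their ideal values, its output is within $2e^{-\zeta}<1/4$ of its ideal value. Errors therefore do not accumulate.

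Let $n_{\rm rep}$ be the number of layers. Divide the hidden vector into one block per layer, and let $\mathsf W$ feed each block into the next, cyclically. The input symbol enters through $\mathsf V$. After $n_{\rm rep}$ applications of the cell, the block that held the old state holds the new one, whatever the other blocks contained. The initial state of the machine is stored in $h_0$.

Fixed-point numbers are affine functions of their bits, so the output layers can read the log-probabilities and the phase arguments directly. A polynomial number of bits and a polynomial value of $\zeta$ make the remaining loss of fidelity smaller than $\epsilon/4$. This proves Theorem~\ref{thm:general}. \qed

\section{Details for the quantum Hall states}\label{app:fqh}

This appendix proves Theorem~\ref{thm:fqh}. Parton descriptions of such states are well known; a three-fermion form of a lattice Moore--Read state appears in Ref.~\cite{Tu}. What we need in addition is the bound \eqref{eq:R}. In each case below, $w(x)$ is a product of one-body factors, rational determinants and at most one Pfaffian of $K$, so it can be evaluated as Theorem~\ref{thm:general} requires.

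\subsection{Squared determinants}

Take two species of fermions, $a_i$ and $a_i'$, each in the Slater determinant with orbitals $\sqrt{g_i}A_{im}$. Put $c_{i,0}=a_i^\dagger$ and $c_{i,1}=a'_i$. A configuration is physical exactly when both species occupy the same set $S$, and its weight is then $|\Psi_A(S)|^2$. In a two-defect configuration they occupy $S'\cup\{i\}$ and $S'\cup\{j\}$, with $|S'|=N-1$ and distinct $i,j\notin S'$. The total weight of these configurations is
\[
\sum_{S'}\sum_{i\ne j}|\Psi_A(S'\cup\{i\})|\,|\Psi_A(S'\cup\{j\})|\le M\sum_{S'}\sum_i|\Psi_A(S'\cup\{i\})|^2=MNZ .
\]
This gives $R_{\rm I}$.

\subsection{Paired states}

Take three modes $a_i,a'_i,\xi_i$ per site, and let $v(z)=(1,z,\dots,z^{N-1})$. Fill the $a$ and $a'$ modes with the $N$-fermion Slater determinant whose row for $a_i$ is $g_iv(z_i)$ and whose row for $a_i'$ is $g_iv'(z_i)/\sqrt2$. Put the $\xi$ modes in the BCS state $\exp(\sum_{i<j}K_{ij}\xi_i^\dagger\xi_j^\dagger)|0\rangle$. The product $|G\rangle$ is Gaussian. We set $c_{i,0}=a_i^\dagger$, $c_{i,1}=\xi_i$ and $c_{i,2}=a'_i$. The local states that can occur in $\Omega$ are the following.
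\begin{center}
\begin{tabular}{l|ccc|cccc}
 & $n_i=0$ & $n_i=1$ & $n_i=2$ & \multicolumn{4}{c}{defects}\\ \hline
occupied among $a,a',\xi$ & none & $a\xi$ & $aa'$ & $\ a\ $ & $\ a'\ $ & $\ \xi\ $ & $aa'\xi$
\end{tabular}
\end{center}
By the confluent Vandermonde formula, a physical configuration has weight $|J(n)|^2|\Pf K_{S(n)}|^2=|\Psi_K(n)|^2$.

Now let $x$ have two defects. Let $\rho_i\in\{0,1,2\}$ count its $a$ and $a'$ fermions at site $i$, let $S=S(\rho)$, and let $X$ be the set of occupied $\xi$ modes. By the table, the defects are the two sites in the symmetric difference of $S$ and $X$. We bound $w(x)$ in three steps.

(a) \emph{The determinant.} If no site holds $a'$ alone, the Slater amplitude is $\pm J(\rho)$. A site $i$ that holds $a'$ alone applies $2^{-1/2}\partial/\partial z_i$ to the polynomial part of $J(\rho)$. All distances are at least one, so one derivative gives a factor of modulus $|\sum_{l\ne i}\rho_l/(z_i-z_l)|\le N-1$. Two derivatives, at different sites, give at most $(N-1)^2+1$. In all cases the Slater amplitude has modulus at most $N^2|J(\rho)|$.

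(b) \emph{The Pfaffian.} Let $Y$ maximize $|\Pf K_Y|$ among the subsets $Y\subset S$ with $|S\setminus Y|\in\{0,2\}$. If $X\subset S$, then $|\Pf K_X|\le|\Pf K_Y|$. If $X$ arises from $S$ by exchanging one site, expansion along the new site gives $|\Pf K_X|\le(N-1)\kappa|\Pf K_Y|$. If $X$ arises by adding two sites, we expand along one of them and use the previous case, which gives the factor $\kappa+N(N-1)\kappa^2$. In all cases $|\Pf K_X|\le N^2\kappa^2|\Pf K_Y|$.

(c) \emph{A nearby physical configuration.} If $Y=S$, put $n=\rho$. If $Y=S\setminus\{i,j\}$, let $n'$ and $n''$ be the two occupation vectors obtained from $\rho$ by putting the bosons at $i$ and $j$ both on $i$ or both on $j$. Each has $Y$ as its set of singly occupied sites, and Eq.~\eqref{eq:paired} gives the identity
\begin{equation}
|J(\rho)|^2=2|z_i-z_j|^2\,|J(n')|\,|J(n'')| .
\end{equation}
Let $n$ be the one with the larger $|J|$. Since $|z_i-z_j|^2\le2M$, in either case we have $|J(\rho)\Pf K_Y|^2\le4M|\Psi_K(n)|^2$.

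Together, these steps give $w(x)\le4MN^8\kappa^4|\Psi_K(n)|^2$. A given $n$ arises from at most $M^2$ vectors $\rho$. For each $\rho$ there are at most $M^2/2$ sets $X$, and each pair $(\rho,X)$ belongs to at most four configurations $x$. The total two-defect weight is thus at most $8M^5N^8\kappa^4Z$, which gives $R_{\rm III}$.

\subsection{The $\nu=1/4$ state}

For $K=0$ and $2N$ bosons, only empty and doubly occupied sites occur, and
\[
\Psi_{K=0}(2n)=2^{-N/2}\prod_ig_i^{2n_i}\prod_{i<j}(z_i-z_j)^{4n_in_j}.
\]
After renaming the one-body factors, this is $\Psi_{1/4}(n)$. The $\xi$ modes are empty and can be dropped, so that $q=2$. The previous bound gives $R_{\rm II}$.

\subsection{The first sample}

The bounds \eqref{eq:R} do not depend on the $g_i$. We can therefore start in a strong confining potential and release it gradually.

Choose a reference configuration $n^*$ of nonzero amplitude in which every occupied site is filled to its maximum. For (I), use $N$ linearly independent rows of $A$. For (II), use any $N$ sites. For (III), use any $N/2$ doubly occupied sites. The explicit formulas bound all amplitudes above by $2^{\poly(L,B,\ln\kappa)}$, and $|\Psi(n^*)|$ below by $2^{-\poly(L,B)}$. Hence $\ln[1/P(n^*)]$ has a known polynomial bound.

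Let $N_{\rm out}(n)$ count the bosons outside the sites occupied in $n^*$. It vanishes only for $n=n^*$. With $\vartheta=1-1/(2N)$, define $P^{(j)}(n)\propto P(n)\,\vartheta^{\,jN_{\rm out}(n)}$. Each $P^{(j)}$ belongs to the same family as $P$, with modified $g_i$. For some $j_0=O(N\ln[1/(\eta P(n^*))])$ we have $P^{(j_0)}(n^*)\ge1-\eta$, so we use $n^*$ as a sample of $P^{(j_0)}$.

To pass from $j$ to $j-1$, call \textsc{Refresh} for $P^{(j)}$ with the empty prefix $l$ times in succession. Accept each output with probability $\vartheta^{N-N_{\rm out}}\ge1/2$, and keep the first one accepted. If the outputs were exact independent samples, the accepted one would have law $P^{(j-1)}$. The coupling argument of Appendix~\ref{app:network} then bounds the distance of the final sample from $P$ by $\eta+j_0(3l\eta+2^{-l})$. Polynomial values of $l$ and $1/\eta$ make this smaller than $\epsilon/(80M)$. Theorem~\ref{thm:general} now implies Theorem~\ref{thm:fqh}. \qed

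\section{Energy in the Hofstadter--Bose--Hubbard model}\label{app:energy}

Put $\omega=2\pi\alpha$, and let $\boldsymbol\Pi$ be the kinetic momentum on the continuous torus in the field $\omega$. The hopping operator of Eq.~\eqref{eq:HBH} is the restriction to lattice points of $-t\sum_{\mathbf e}e^{i\mathbf e\cdot\boldsymbol\Pi}$, where $\mathbf e$ runs over the four unit lattice vectors. For a lowest-Landau-level function $\varphi$ and $\mathbf e$ a unit lattice vector or zero, Poisson summation gives
\[
\sum_{\mathbf r\ {\rm in\ the\ lattice}}\overline{\varphi(\mathbf r)}\,(e^{i\mathbf e\cdot\boldsymbol\Pi}\varphi)(\mathbf r)=\sum_{\mathbf k\in2\pi\mathbb Z^2}\langle\varphi|e^{i\mathbf k\cdot\mathbf r}e^{i\mathbf e\cdot\boldsymbol\Pi}|\varphi\rangle .
\]
In the lowest Landau level, $e^{i\mathbf v\cdot\boldsymbol\Pi}$ has expectation value $e^{-\omega|\mathbf v|^2/4}$. The term $\mathbf k=0$ is thus $e^{-\omega|\mathbf e|^2/4}\|\varphi\|^2$. For $\mathbf k\ne0$, the operator $e^{i\mathbf k\cdot\mathbf r}$ is the product of a unitary acting on the guiding center and a factor $e^{i\mathbf v\cdot\boldsymbol\Pi}$ with $|\mathbf v|=|\mathbf k|/\omega$. That term is therefore at most $e^{-\omega(|\mathbf k|/\omega-1)^2/4}\|\varphi\|^2$ in modulus, and these terms sum to $O(e^{-\pi/(2\alpha)})\|\varphi\|^2$.

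For small $\alpha$, restriction to the lattice is consequently injective on the lowest Landau level. Every restricted function has mean hopping energy $-4te^{-\omega/4}+O(te^{-\pi/(2\alpha)})$, uniformly in $L$.

Let the columns of $A$ be an orthonormal basis of the restricted lowest Landau level at half the field and half the boundary twists. This space has dimension $N$. A product of two such functions is a restricted lowest-Landau-level function at the full field. Hence $(\det A_S)^2$ is such a function of each particle coordinate, and it vanishes when two coordinates coincide. Its energy per particle is
\[
-4te^{-\omega/4}+O(te^{-\pi/(2\alpha)})=t\Big(-4+\omega-\frac{\omega^2}8+\frac{\omega^3}{96}+O(\omega^4)\Big).
\]

The bottom of the Hofstadter spectrum on the infinite lattice has the semiclassical expansion~\cite{Helffer,Rammal}
\[
t\Big(-4+\omega-\frac{\omega^2}8+\frac{\omega^3}{192}+O(\omega^4)\Big).
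\]
The torus spectrum is contained in that of the infinite lattice, and the interaction is nonnegative. This expression is therefore a lower bound on $E_0/N$. The relative energy error of the trial state is at most $\omega^3/768+O(\omega^4)=\pi^3\alpha^3/96+O(\alpha^4)$.

Finally, $\sum_S|\det A_S|^2=1$ implies $\sum_S|\det A_S|^4\ge2^{-M}$. Rounding $A$ to $\poly(L,\ln(1/\epsilon))$ bits thus changes the normalized state by at most $\epsilon$ in norm, and Theorem~\ref{thm:fqh} applies with $g_i=1$. The network has exactly $N$ particles and no double occupancy. On such states the quadratic form of $\hat H$ is bounded by $4tN$, so passing from the trial state to the network changes the energy by $O(tN\sqrt\epsilon)$. This proves Corollary~\ref{cor:energy}. \qed

\end{document}
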